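\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}_{\mathrm m}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ocM}{\overline{\mathcal{M}}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\obM}{\overline{\mathbf{M}}}
\newcommand{\CH}{\operatorname{CH}}

\begin{document}
\title[Coniveau of Ramanujan's motive]{Artin--Schreier covers and the coniveau of Ramanujan's motive}
\author{Claude}
\date{Autonomous unpublished manuscript}
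\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper has two goals. The first is to prove the generalized Tate conjecture for $H^{11}(\ocM_{1,11})$, and for related cohomology groups of all the spaces $\ocM_{g,n}$, in characteristics $2$, $3$, $5$ and $7$. At these primes the conjecture predicts more than Hodge theory does. The second is to show that in these characteristics the Chow groups of low dimension of $\ocM_{1,n}$ are small, for every $n$. The first result is deduced from the second.

We begin by recalling the problem.

\subsection{Ordinary and non-ordinary primes}
Let $X$ be smooth and proper over $\FF_q$, and let $V$ be a Galois subrepresentation of its $\ell$-adic cohomology. If $V$ vanishes away from a closed subset of codimension $r$, then the eigenvalues of Frobenius on $V$ are divisible by $q^r$. The generalized Tate conjecture \cite[Section 10]{Gr} asserts the converse.

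The moduli stacks of stable curves provide a natural test. Their odd cohomology first appears in $H^{11}(\ocM_{1,11})$, the Galois representation of Ramanujan's cusp form $\Delta=\sum\tau(m)q^m$. In characteristic $p$, Frobenius acts on this group with characteristic polynomial
\begin{equation}\label{Eq:hecke}
x^2-\tau(p)x+p^{11},
\end{equation}
see \cite{De}. Payne \cite[Theorem 3]{Pa}, building on \cite{AC,BFP,CLP1,CLP2,CLPW}, proved the generalized Tate conjecture for $\ocM_{g,n}$ in a range of degrees. In the degrees where $\Delta$ appears he assumes that $p$ is \emph{ordinary}, that is, $p\nmid\tau(p)$. For such $p$ the predicted codimension is the same as in characteristic $0$, and boundary strata provide the supports.

At a non-ordinary prime something else is needed. The Hodge types of $H^{11}(\ocM_{1,11})$ are $(11,0)$ and $(0,11)$, so in characteristic $0$ no proper closed subset supports this group. Yet $\tau(2)=-24$, so in characteristic $2$ it should be supported in codimension $3$. Payne poses this as an open problem, see \cite[Remark 1.1]{Pa} and the last section of that paper. We solve it here, along with the corresponding problem for $p=3,5,7$.

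Throughout the paper $p$ is one of these four primes, and $c$ is the $p$-adic valuation of $\tau(p)$:
$$
\begin{array}{c|cccc}
p&2&3&5&7\\ \hline
\tau(p)&-24&252&4830&-16744\\
c&3&2&1&1
\end{array}
$$

\subsection{From exponential sums to cycles}
The numerical side of our argument is classical. Congruences for Hecke eigenvalues of level one at small primes are studied in \cite{Ha}. Lachaud and Wolfmann \cite{LW} and Katz and Livn\'e \cite{KL} showed that in characteristics $2$ and $3$, points on ordinary elliptic curves are counted by Kloosterman sums. The elimination of variables from moments of these sums is well known, and appears in geometric form in \cite{FSY}. Carlitz \cite{Ca} found that in characteristic $2$ the square of a Kloosterman sum is, up to a constant, a Kloosterman sum in one more variable.

Our task is to carry out such computations on Chow groups, in the spirit of the work of Bloch, Esnault and Levine \cite{BEL} on the Ax--Katz theorem. The following dictionary may help the reader. It is not used in the proofs.

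\medskip
{\small
\begin{center}
\begin{tabular}{|l|l|}\hline
The sum of $\psi(f(b))$ over $b\in B(\FF_q)$ & The groups $A_i(B,f)$ of \ref{Sec:AS}\\ \hline
Divisibility by $q^r$ & Vanishing of $A_i$ for $i<r$\\ \hline
Orthogonality of characters & Lemma \ref{Lem:linear}\\ \hline
A product of two quadratic Gauss sums is $\pm q$ & Lemma \ref{Lem:ss}\\ \hline
Carlitz's identity & The substitution in \ref{Sec:pairs}\\ \hline
\end{tabular}
\end{center}}

\subsection{Summary of results}

\subsubsection{Cycles of low dimension}
Denote by $\obM_{g,n}$ the coarse moduli space of $\ocM_{g,n}$ over $k=\overline{\FF}_p$.

\begin{theorem}\label{Th:chow}
Let $n\geq1$ and $i<c$. For every algebraically closed field $\Omega\supset k$, the group $\CH_i((\obM_{1,n})_\Omega)\otimes\QQ$ is spanned by cycles defined over $k$.
\end{theorem}

Over the complex numbers, by contrast, the Chow group of $0$-cycles is infinite dimensional as soon as $n\geq 11$.

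\subsubsection{Supports}
A decomposition of the diagonal turns this into a statement about cohomology. It applies to the cusp forms of level one and all weights at once.

\begin{theorem}\label{Th:support}
For every $n\geq1$, the odd cohomology of $\obM_{1,n}$ is supported in codimension $c$. In particular, in characteristic $2$ the group $H^{11}(\obM_{1,11})$ is supported in codimension $3$.
\end{theorem}

\begin{theorem}\label{Th:GTC}
Let $L$ be a finitely generated field of characteristic $2$, $3$, $5$ or $7$, and write $d=3g-3+n$. The generalized Tate conjecture over $L$ holds for $H^i(\ocM_{g,n})$ in the following cases:
\begin{enumerate}
\item $i\in\{11,\,13,\,2d-13,\,2d-11\}$, for all $g$ and $n$;
\item $g=1$ and $n\leq14$, for all $i$.
\end{enumerate}
\end{theorem}

\subsubsection{What remains open}
The only other non-ordinary primes for $\Delta$ below $10^{10}$ are $2411$ and $7758337633$, see \cite{LR}. Together with \cite{Pa}, our theorem therefore settles the degrees in (1) in every characteristic less than $2411$. The method does not apply to these larger non-ordinary primes.

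\subsubsection{Plan}
Section \ref{Sec:term} sets up the formalism. Sections \ref{Sec:23} and \ref{Sec:57} contain the two main computations, one for $p=2,3$ and one for $p=5,7$. They are applied to the moduli spaces in Sections \ref{Sec:moduli} and \ref{Sec:GTC}. The appendix treats the decomposition of the diagonal on a coarse moduli space.

\subsection{Notation}
\begin{itemize}
\item $k$: an algebraic closure of $\FF_p$.
\item $\Omega$: an arbitrary algebraically closed field containing $k$.
\item $\Lambda=\QQ(\zeta_p)$, and $\psi:\FF_p\to\Lambda^\times$ a fixed nontrivial character.
\item $\CH_i(X)$: the Chow group of $i$-dimensional cycles, \emph{from now on with coefficients in $\Lambda$}. It is zero for $i<0$.
\item $\CH_i(X)^+$: the invariants under a given involution of $X$.
\item $H^i(X)$: \'etale cohomology with coefficients in $\QQ_\ell$, where $\ell\neq p$.
\item $\bM_{g,n}\subset\obM_{g,n}$: the locus of smooth curves.
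\end{itemize}
All schemes are quasi-projective over a field. A stack and its coarse moduli space have the same $\QQ_\ell$-cohomology, and we identify the two.

\subsection{What we mean by ``supported''}
A subspace of $H^i(X)$ is \emph{supported in codimension $r$} if it restricts to zero on $X\smallsetminus Z$, for some closed subset $Z$ of codimension at least $r$. If $X$ is a $k$-variety defined over $\FF_p$, we may replace $Z$ by the union of its conjugates, and so assume that $Z$ is defined over $\FF_p$.

\section{Terminology and basic lemmas}\label{Sec:term}

In this section we introduce the Chow groups attached to a function, and establish the rules for computing with them.

\subsection{Constant Chow groups}

\begin{definition}
Let $X$ be a $k$-scheme. We say that $\CH_i(X)$ is \emph{constant} if $\CH_i(X)\to\CH_i(X_\Omega)$ is surjective for every $\Omega$. We use the same word for an eigenspace of a finite abelian group acting on $X$.
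\end{definition}

Surjectivity does not depend on whether the coefficients are $\QQ$ or $\Lambda$. So Theorem \ref{Th:chow} says that $\CH_i(\obM_{1,n})$ is constant for $i<c$.

\subsubsection{Permanence}\label{Sec:permanence}
Fix an integer $r$. The property that $\CH_i$ is constant for all $i<r$ passes
\begin{enumerate}
\item from $X$ to an open subscheme of $X$;
\item from the strata of a finite stratification of $X$ to $X$;
\item from $X$ to $X\times U$, where $U$ is open in an affine space;
\item from $X$ to $Y$, if there is a proper surjective morphism $X\to Y$.
\end{enumerate}
The first two follow from the localization sequence, and the third from homotopy invariance. The fourth holds because push-forward is surjective with our coefficients. The first three also hold for eigenspaces, when the open subschemes and strata are invariant. In (4), if $X\to Y$ is invariant under an involution of $X$, it suffices that the groups $\CH_i(X)^+$ be constant.

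\subsection{The Chow groups of a function}\label{Sec:AS}
Let $f$ be a regular function on a scheme $B$. The Artin--Schreier cover
$$B_f=\{z^p-z=f\}\subset B\times\bA^1$$
carries an action of $\FF_p$ by translation of $z$.

\begin{definition}
We denote by $A_i(B,f)$ the $\psi$-eigenspace of $\CH_i(B_f)$.
\end{definition}

We have $A_i(B,0)=\CH_i(B)$. These groups inherit the localization sequence and homotopy invariance in $B$.

\begin{lemma}\label{Lem:characters}
Let $f,h_1,\dots,h_s$ be functions on $B$, and let $B'\to B$ be the cover defined by $z_j^p-z_j=h_j$ for $1\le j\le s$. Then
$$A_i(B',f)=\bigoplus_{a\in\FF_p^s}A_i\Bigl(B,\ f+\sum_j a_jh_j\Bigr).$$
An element $b\in\FF_p^s$ of the covering group acts on the summand indexed by $a$ as $\psi(\sum a_jb_j)$.
\end{lemma}

\begin{proof}
The group $\FF_p\times\FF_p^s$ acts on $B'_f$, and $A_i(B',f)$ is the sum of the eigenspaces for the characters $(b_0,b)\mapsto\psi(b_0+\sum a_jb_j)$. The function $z+\sum a_jz_j$ identifies the quotient of $B'_f$ by the kernel of such a character with $B_{f+\sum a_jh_j}$. The Chow groups of a finite quotient are the invariant Chow groups, and the lemma follows.
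\end{proof}

\begin{lemma}\label{Lem:linear}
Let $f,g_1,\dots,g_s$ be functions on $B$, and let $B_0\subset B$ be the common zero locus of the $g_j$. Let $\lambda_1,\dots,\lambda_s$ be coordinates on $\bA^s$. Then
$$A_i\Bigl(B\times\bA^s,\ f+\sum_j\lambda_jg_j\Bigr)\simeq A_{i-s}(B_0,f).$$
\end{lemma}

\begin{proof}
Write $F=f+\sum\lambda_jg_j$. We use Bloch's higher Chow groups, which are homotopy invariant \cite{Bl1} and extend the localization sequence to a long exact sequence \cite{Bl2}.

Stratify $B\smallsetminus B_0$ by the loci $B_j=\{g_1=\dots=g_{j-1}=0,\ g_j\neq0\}$. On $B_j\times\bA^s$ we can use $F$ as a coordinate in place of $\lambda_j$. The cover $z^p-z=F$ is then $B_j\times\bA^{s-1}\times\bA^1$, with $\FF_p$ acting by translation on the last factor. By homotopy invariance, $\FF_p$ acts trivially on all its higher Chow groups, so their $\psi$-eigenspaces vanish.

By localization the same vanishing holds over $(B\smallsetminus B_0)\times\bA^s$. Applying localization once more, we get
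$$A_i(B\times\bA^s,F)\simeq A_i(B_0\times\bA^s,f)\simeq A_{i-s}(B_0,f).\qedhere$$
\end{proof}

\begin{corollary}\label{Cor:torus}
For any functions $g_1,\dots,g_s$ on $B$ we have
$$A_i\Bigl(B\times\GG^s,\ \sum_j\lambda_jg_j\Bigr)=0\quad\text{for } i<s.$$
\end{corollary}

\begin{proof}
This group is a quotient of the corresponding group for $B\times\bA^s$, which is $A_{i-s}(B_0,0)=0$.
\end{proof}

\subsection{Supersingular curves}
We work with Chow motives over $\Omega$ with coefficients in $\Lambda$. A smooth projective curve $C$ with a base point has motive $\mathbf 1\oplus h_1(C)\oplus\LL$. The group $\CH_i(\LL^r)$ is $\Lambda$ for $i=r$ and zero otherwise, over any field. We call $C$ supersingular if its Jacobian is. The next lemma is known, compare \cite{Fa}.

\begin{lemma}\label{Lem:ss}
If $C$ and $C'$ are supersingular curves over $\Omega$, then $h_1(C)\otimes h_1(C')$ is a direct sum of copies of $\LL$.
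\end{lemma}

\begin{proof}
Both Jacobians are isogenous to powers of one supersingular elliptic curve $E$, by \cite[Theorem 4.2]{Oo}. So $h_1(C)$ and $h_1(C')$ are sums of copies of $h_1(E)$, and we may assume $C=C'=E$.

Since $\operatorname{End}(E)$ has rank $4$, the space $H^1(E)\otimes H^1(E)$ is spanned by divisor classes. The intersection form on it is nondegenerate, so $\LL^{\oplus4}$ splits off $h_1(E)\otimes h_1(E)$. The complement has no cohomology. It is a summand of the motive of a product of curves, hence finite dimensional in Kimura's sense, and therefore zero \cite[Section 7]{Ki}.
\end{proof}

\begin{corollary}\label{Cor:ss}
Let $E$ be a supersingular elliptic curve over $k$, and let $-1$ act diagonally on $E^r$. Then $\CH_i(E^r)^+$ is constant for all $i$.
\end{corollary}

\begin{proof}
The invariant part of the motive of $E^r$ is a sum of motives $\LL^a\otimes h_1(E)^{\otimes 2b}$. By the lemma it is a sum of powers of $\LL$.
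\end{proof}

\section{Kloosterman covers}\label{Sec:23}

In this section we study the function
$$f_m=\sum_{j=1}^m\Bigl(x_j+\frac t{x_j}\Bigr)$$
on the torus $\GG^{m+1}$ with coordinates $t,x_1,\dots,x_m$.

\subsection{Two linear variables}

\begin{proposition}\label{Prop:two}
For every $m\geq0$, the group $A_i(\GG^{m+1},f_m)$ is constant for $i<2$.
\end{proposition}

\begin{proof}
For $m=0$ the group is $\CH_i(\GG)$, which is constant. For $m\geq1$, put $x_j=\lambda_1u_j$ with $u_1=1$, and put $t=\lambda_1\lambda_2$. This is a change of coordinates on the torus, and
$$f_m=\lambda_1\sum_j u_j+\lambda_2\sum_j u_j^{-1}.$$
By Corollary \ref{Cor:torus} the group vanishes over every $\Omega$.
\end{proof}

\subsection{A third linear variable in characteristic two}

\begin{proposition}\label{Prop:three}
Assume that $p=2$ and that $m$ is even. Then $A_i(\GG^{m+1},f_m)$ is constant for $i<3$.
\end{proposition}

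The proof has three steps.

\subsubsection{Removing the diagonals}
Group the $x_j$ into pairs, and stratify the torus according to which pairs have equal entries. Since $p=2$, a pair with equal entries contributes zero to $f_m$, and it contributes a factor $\GG$ to the stratum. If all pairs have equal entries, the stratum is a torus with the zero function, and its groups are constant. By \ref{Sec:permanence}, it is therefore enough to prove that $A_i(U,f_{2h})=0$ over every $\Omega$ for $i<3$ and $h\geq1$, where
$$U=\{x_{2j-1}\neq x_{2j}\text{ for }1\leq j\leq h\}\subset\GG^{2h+1}.$$

\subsubsection{A pair as an Artin--Schreier cover}\label{Sec:pairs}
Let $(x,x')$ be one of the pairs. Set
$$a=x+x',\qquad b=\frac1x+\frac1{x'},\qquad w=\frac xa.$$
Then $a$ and $b=a/(xx')$ are units on $U$, and
$$w^2+w=\frac{xx'}{a^2}=\frac1{ab}.$$
Conversely, given units $a,b$ and a solution $w$ of this equation, we recover the pair as $x=aw$ and $x'=a(w+1)$.

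Thus $U$ is the cover $w_j^2+w_j=1/(a_jb_j)$, $1\leq j\leq h$, of the torus with coordinates $t,a_1,b_1,\dots,a_h,b_h$. The function $f_{2h}=\sum(a_j+tb_j)$ is pulled back from this torus. Lemma \ref{Lem:characters} gives
$$A_i(U,f_{2h})=\bigoplus_{J\subset\{1,\dots,h\}}A_i(\GG^{2h+1},F_J),$$
where
$$F_J=\sum_{j=1}^h a_j+t\sum_{j=1}^h b_j+\sum_{j\in J}\frac1{a_jb_j}.$$

\subsubsection{Scaling}
The three terms of $F_J$ can be scaled independently. Write $a_j=a_1u_j$ and $b_j=b_1v_j$, with $u_1=v_1=1$, and set
$$\lambda_1=a_1,\qquad\lambda_2=tb_1,\qquad\lambda_3=\frac1{a_1b_1}.$$
The map $(a_1,b_1,t)\mapsto(\lambda_1,\lambda_2,\lambda_3)$ is an automorphism of $\GG^3$, and
$$F_J=\lambda_1\sum_{j}u_j+\lambda_2\sum_{j}v_j+\lambda_3\sum_{j\in J}\frac1{u_jv_j}.$$
By Corollary \ref{Cor:torus} every summand vanishes for $i<3$. This proves Proposition \ref{Prop:three}.\qed

\subsection{Fiber powers of the Kloosterman curve}
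Let $K_s$ be the cover of $\GG^{s+1}$ defined by
$$z_j^p-z_j=x_j+\frac t{x_j},\qquad 1\leq j\leq s.$$
It is the $s$-th fiber power of the curve $K_1$ over the punctured $t$-line. For $p=2$ we give it the involution which adds $1$ to every $z_j$.

\begin{corollary}\label{Cor:kloosterman}
Let $s\geq 0$. If $p=3$, then $\CH_i(K_s)$ is constant for $i<2$. If $p=2$, then $\CH_i(K_s)^+$ is constant for $i<3$.
\end{corollary}

\begin{proof}
By Lemma \ref{Lem:characters},
$$\CH_i(K_s)=\bigoplus_{a\in\FF_p^s}A_i\Bigl(\GG^{s+1},\ \sum_j a_j(x_j+t/x_j)\Bigr).$$
Let $m$ be the number of nonzero entries of $a$. Each of these is $\pm1$ and can be absorbed into $x_j$. So the summand indexed by $a$ is $A_i(\GG^{m+1}\times\GG^{s-m},f_m)$. For $p=2$, the invariant summands are exactly those with $m$ even. Now apply Propositions \ref{Prop:two} and \ref{Prop:three}, together with \ref{Sec:permanence}(3).
\end{proof}

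\section{Characteristics five and seven}\label{Sec:57}

\noindent\textbf{Convention.} In this section $p$ is $5$ or $7$, and
$$P(x)=x^{(p+1)/2}+x,\qquad W(x,y)=y^2-P(x).$$
We write $W_j=W(x_j,y_j)$.

\subsection{Products of supersingular curves}

\begin{lemma}\label{Lem:GV}
For $\lambda\in\Omega^\times$, the smooth projective models of the curves $z^p-z=\lambda y^2$ and $z^p-z=\lambda P(x)$ are supersingular.
\end{lemma}

\begin{proof}
Van der Geer and van der Vlugt proved that the curve $z^p-z=uR(u)$ is supersingular whenever $R$ is a nonzero additive polynomial over a finite field of odd characteristic, see \cite[Section 13]{GV} and \cite{B+}. The first curve has this form. Through $x=u^2$, the second is dominated by the curve with $R(u)=\lambda(u^p+u)$.

This proves the lemma for $\lambda\in k^\times$. In each case the curves form a smooth projective family over the punctured $\lambda$-line, and the supersingular locus of such a family is closed. So the lemma holds for all $\lambda$.
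\end{proof}

\begin{lemma}\label{Lem:fiber}
For any $\lambda_1,\dots,\lambda_s\in\Omega$ we have
$$A_i\Bigl(\bA^{2s}_\Omega,\ \sum_j\lambda_jW_j\Bigr)=0\quad\text{for } i<s.$$
\end{lemma}

\begin{proof}
If some $\lambda_j$ is zero, homotopy invariance replaces $(i,s)$ by $(i-2,s-1)$. So we may assume that all $\lambda_j$ are nonzero.

Let $C_1^\circ,\dots,C_{2s}^\circ$ be the affine curves $z^p-z=\lambda_jy_j^2$ and $z^p-z=-\lambda_jP(x_j)$, and let $C_1,\dots,C_{2s}$ be their smooth projective models. Adding the $z$-coordinates identifies the Artin--Schreier cover of $\sum\lambda_jW_j$ with the quotient of $\prod C_\nu^\circ$ by the kernel of the sum map $\FF_p^{2s}\to\FF_p$. The group in the statement is therefore the $(\psi,\dots,\psi)$-eigenspace of $\CH_i(\prod C^\circ_\nu)$. It is a quotient of the same eigenspace of $\CH_i(\prod C_\nu)$.

Each $C_\nu$ has one point at infinity, which is fixed by $\FF_p$. With this base point, $\FF_p$ acts trivially on the summands $\mathbf 1$ and $\LL$ of the motive of $C_\nu$. So the $\psi$-part of this motive is a summand of $h_1(C_\nu)$, and our eigenspace is a summand of $\CH_i(\bigotimes_\nu h_1(C_\nu))$. By Lemmas \ref{Lem:GV} and \ref{Lem:ss}, the tensor product is a sum of copies of $\LL^s$. Its Chow groups vanish for $i\neq s$.
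\end{proof}

\subsection{Zero-cycles on the fiber powers}
Let
$$X_s=\{W_1=\dots=W_s=t\}\subset\bA^{2s+1}.$$

\begin{proposition}\label{Prop:57}
For every $s\geq0$ and every $\Omega$ we have $\CH_0((X_s)_\Omega)=0$.
\end{proposition}

\begin{proof}
We work over $\Omega$. Since $X_0=\bA^1$, we may assume $s\geq1$. Let $H\subset\bA^s$ be the hyperplane $\sum\lambda_j=0$. We apply Lemma \ref{Lem:linear} twice, first to introduce the variables $\lambda_j$ and then to eliminate $t$:
\begin{align*}
\CH_0(X_s)&\simeq A_s\Bigl(\bA^{2s+1}\times\bA^s,\ \sum_j\lambda_j(W_j-t)\Bigr)\\
&\simeq A_{s-1}\Bigl(\bA^{2s}\times H,\ \sum_j\lambda_jW_j\Bigr).
\end{align*}

Write $F=\sum\lambda_jW_j$. We show by noetherian induction that $A_{s-1}(\bA^{2s}\times Z,F)=0$ for every closed subset $Z\subset H$. We may assume that $Z$ is irreducible, with generic point $\eta$. A class in this group restricts to a class in $A_{s-1-\dim Z}(\bA^{2s}_\eta,F)$. With our coefficients, passing to the algebraic closure of the residue field of $\eta$ is injective on Chow groups. So the restriction vanishes by Lemma \ref{Lem:fiber}. The class therefore comes from $\bA^{2s}\times Z'$ for a proper closed subset $Z'\subset Z$, and it is zero by induction.
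\end{proof}

\section{Cycles on the moduli space of genus one curves}\label{Sec:moduli}

\subsection{Parametrizing the ordinary locus}
For each of our four primes there is exactly one supersingular $j$-invariant $j_0$. It is $0$ for $p=2,3,5$ and $1728$ for $p=7$. We define an elliptic curve $E\to T$, over an open subset $T$ of the $t$-line, by the following table.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
p&E&T&j\\ \hline
2&y^2+xy=x^3+t^2&t\neq0&1/t^2\\
3&y^2=u(u-1)^2-t&t\neq0&1/t\\
5&y^2=x^3+x+t&27t^2+4\neq0&1728\cdot4/(27t^2+4)\\
7&y^2=x^4+x+t&256t^3-27\neq0&1728+1728\cdot27/(256t^3-27)
\end{array}
$$
For $p=7$ the smooth projective model has two sections at infinity, and we take one of them as the origin. The last column shows that in each case $j:T\to\bA^1\smallsetminus\{j_0\}$ is finite and surjective.

Denote by $E^r_T$ the $r$-th fiber power, with the diagonal action of $-1$.

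\begin{proposition}\label{Prop:ordinary}
For all $r\geq0$ and $i<c$, the group $\CH_i(E^r_T)^+$ is constant.
\end{proposition}

\begin{proof}
In each case we choose an open subscheme $E^\circ\subset E$ whose complement is a disjoint union of sections. Then $E^r_T$ is stratified by copies of the fiber powers $(E^\circ)^s_T$ with $s\leq r$, and we can use \ref{Sec:permanence}.

{\sc Case $p=2$.} Let $E^\circ$ be the complement of the origin and the section $(0,t)$. The substitution $y=xz+t$ turns the equation into $z^2+z=x+t/x$, so $(E^\circ)^s_T\simeq K_s$. The involution $-1$ fixes the two sections, and acts on $E^\circ$ by $z\mapsto z+1$. Corollary \ref{Cor:kloosterman} applies.

{\sc Case $p=3$.} Let $E^\circ$ be the complement of the origin. On $K_1$ put $u=z^2$ and $y=x-t/x$. Then
$$y^2=(z^3-z)^2-4t=u(u-1)^2-t,$$
so we have a morphism $K_1\to E^\circ$ over $T$. The function $z$ is integral over $E^\circ$. So are $x$ and $t/x$, being the roots of $\xi^2-(z^3-z)\xi+t$. Since $t$ is a unit, the morphism is finite, and it is surjective on each fiber. Hence $K_s\to(E^\circ)^s_T$ is finite and surjective, and Corollary \ref{Cor:kloosterman} applies again.

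{\sc Case $p=5$ or $7$.} Let $E^\circ$ be the affine curve in the table, which is $W=t$. Then $(E^\circ)^s_T$ is open in $X_s$, and Proposition \ref{Prop:57} applies.

In the last two cases the whole group $\CH_i(E^r_T)$ is constant, and hence so is its invariant part.
\end{proof}

\subsection{Proof of Theorem \ref{Th:chow}}

\subsubsection{Smooth curves}
Divide $\bM_{1,r+1}$ into the open part $j\neq j_0$ and the closed part $j=j_0$. Let $V\subset E^r_T$ be the open subscheme where the $r$ points are distinct and nonzero, so that
$$V=\cM_{1,r+1}\times_{\cM_{1,1}}T.$$
The morphism from $T$ to the ordinary locus of $\cM_{1,1}$ is proper and surjective, because its composite with the map to the $j$-line is. Hence $V$ is proper and surjective over the open part of $\bM_{1,r+1}$. This morphism is invariant under $-1$. By Proposition \ref{Prop:ordinary} and \ref{Sec:permanence}, the open part has constant $\CH_i$ for $i<c$.

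Let $E_0$ be the supersingular elliptic curve over $k$. The closed part is the image of the analogous open subscheme of $E_0^r$, under a finite morphism invariant under $-1$. By Corollary \ref{Cor:ss} all its Chow groups are constant. It follows that $\CH_i(\bM_{1,r+1})$ is constant for $i<c$.

\subsubsection{The boundary}
Stratify $\obM_{1,n}$ by dual graphs. Each stratum admits a finite surjective morphism from a product of spaces $\bM_{0,m}$ and at most one space $\bM_{1,r+1}$. Each $\bM_{0,m}$ is open in an affine space. The theorem now follows from \ref{Sec:permanence}.\qed

\subsection{Proof of Theorem \ref{Th:support}}
The variety $\obM_{1,n}$ is projective and irreducible, and it is the coarse moduli space of a smooth Deligne--Mumford stack. Apply Proposition \ref{Prop:diagonal} of the appendix, using Theorem \ref{Th:chow}.\qed

\section{The generalized Tate conjecture}\label{Sec:GTC}

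\subsection{What is known about the cohomology}\label{Sec:known}
We use the following results.
\begin{enumerate}
\item $H^i(\ocM_{g,n})=0$ for odd $i<11$, see \cite{AC,BFP}.
\item $H^{11}(\ocM_{g,n})=0$ unless $g=1$ and $n\geq11$. In that case it is spanned by pullbacks of $H^{11}(\ocM_{1,11})$ under the forgetful maps, see \cite{CLP1}.
\item $H^{13}(\ocM_{g,n})$ is spanned by the push-forwards of classes of degree $11$ under the gluing maps onto boundary divisors, see \cite[Section 4]{CLPW}.
\item The cohomology of $\ocM_{0,n}$ is spanned by algebraic cycles, see \cite{Ke}.
\item For $n\leq14$ and $i\neq0,11$, the group $H^i(\ocM_{1,n})$ is spanned by push-forwards under the gluing maps onto boundary divisors.
\end{enumerate}
For (5), the quotient by these push-forwards is $W_iH^i(\cM_{1,n})$. This group vanishes for $i>n$. For $0<i\leq n$ it is a sum of copies of the representation attached to the cusp forms of level one and weight $i+1$, see \cite[Section 2]{CLP2}. The only weight up to $15$ with a nonzero cusp form is $12$.

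These statements pass from characteristic $0$ to characteristic $p$, because the stacks are smooth and proper over $\ZZ$ and the maps are defined over $\ZZ$.

\subsection{Proof of Theorem \ref{Th:GTC}}

\subsubsection{What the conjecture requires}
Let $\FF_q$ be the algebraic closure of $\FF_p$ in $L$. The Galois group of $L$ acts on $H^i(\ocM_{g,n})$ through the Galois group of $\FF_q$. The conjecture says that a subrepresentation $V$ is supported in codimension $r$ whenever the eigenvalues of the $q$-Frobenius on $V$ are divisible by $q^r$ as algebraic integers. It holds for any group spanned by algebraic cycles.

Let $\alpha,\bar\alpha$ be the roots of \eqref{Eq:hecke}. This polynomial has negative discriminant, so it is irreducible over $\QQ$. Its Newton polygon at $p$ has slopes $c$ and $11-c$. Hence each of $\alpha,\bar\alpha$ has valuation $c$ at some prime over $p$, where $p$ has valuation $1$.

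Call the group $H^{11+2j}$ \emph{good} if
\begin{itemize}
\item the eigenvalues of the $p$-Frobenius on it are among $p^j\alpha$ and $p^j\bar\alpha$, and
\item it is supported in codimension $j+c$.
\end{itemize}
The zero group is good. If $V$ is a nonzero subrepresentation of a good group, and its eigenvalues are divisible by $q^r$, then $r\leq j+c$. So the conjecture holds for every good group.

\subsubsection{Degrees $11$ and $13$}
By \ref{Sec:known}(2) and Theorem \ref{Th:support}, the group $H^{11}(\ocM_{g,n})$ is good.

The source of a gluing map onto a boundary divisor is a moduli stack of stable curves, or a product of two of them. By \ref{Sec:known}(1) and the K\"unneth formula, its $H^{11}$ is spanned by pullbacks from the factors, so it is good. A gluing map is finite. Push-forward along it multiplies eigenvalues by $p$ and raises the codimension of a support by $1$. By \ref{Sec:known}(3), the group $H^{13}(\ocM_{g,n})$ is good.

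\subsubsection{The complementary degrees}
Let $i$ be $11$ or $13$. If $d<i$, then $2d-i$ is odd and at most $11$, and this case has been treated. Assume $d\geq i$, and let $h$ be a very ample class on $\obM_{g,n}$, defined over $\FF_p$. The variety $\obM_{g,n}$ is a rational homology manifold, so the hard Lefschetz theorem \cite{BBD} gives $H^{2d-i}=h^{d-i}\cdot H^i$.

Multiplication by $h$ multiplies eigenvalues by $p$. It takes a class supported on $Z$ to a class supported on a general hyperplane section of $Z$. Therefore $H^{2d-i}$ is good. This proves part (1).

\subsubsection{Genus one with at most $14$ points}
We show by induction on $n\leq14$ that the even cohomology of $\ocM_{1,n}$ is algebraic and that its odd cohomology groups are good. Degree $0$ is clear, and degree $11$ was treated above.

By \ref{Sec:known}(5), the other degrees are spanned by push-forwards from $\ocM_{0,n+2}$ and from products $\ocM_{1,m}\times\ocM_{0,m'}$ with $m<n$. By induction, \ref{Sec:known}(4) and the K\"unneth formula, these stacks have algebraic even cohomology and good odd cohomology. Both properties are preserved by push-forward. This proves part (2).\qed

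\begin{remark}
For $n\geq11$, the bound $c$ in Theorems \ref{Th:chow} and \ref{Th:support} is sharp. Indeed $H^{11}(\obM_{1,n})$ is not supported in codimension $c+1$, because $\alpha$ is not divisible by $p^{c+1}$. By Proposition \ref{Prop:diagonal}, the group $\CH_c(\obM_{1,n})$ is therefore not constant.
\end{remark}

\appendix
\section{The diagonal of a coarse moduli space}

\subsection{From constant Chow groups to supports}
The following argument is due to Bloch and Srinivas \cite{BS}, and in its iterated form to Paranjape \cite{Pj} and Laterveer \cite{La}. We include it because our varieties are singular.

\begin{proposition}\label{Prop:diagonal}
Let $M$ be an irreducible projective variety over $k$ which is the coarse moduli space of a smooth separated Deligne--Mumford stack. Assume that $\CH_i(M)$ is constant for $i<r$. Then the odd cohomology of $M$ is supported in codimension $r$.
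\end{proposition}

\begin{proof}
We use rational coefficients, and write $N=\dim M$. We claim that for $0\leq e\leq r$ the diagonal of $M\times M$ is rationally equivalent to $\Pi_e+\Gamma_e$, where
\begin{itemize}
\item $\Pi_e$ is a linear combination of products of subvarieties, and
\item $\Gamma_e$ is a cycle on $Z_e\times M$, with $Z_e\subset M$ closed of codimension at least $e$.
\end{itemize}

For $e=0$ there is nothing to prove. Assume the claim for some $e<r$. Let $Y$ be a component of $Z_e$ of codimension $e$. The restriction of $\Gamma_e$ over the generic point of $Y$ lies in $\CH_e(M_{k(Y)})$. By hypothesis, over the algebraic closure of $k(Y)$ it agrees with the base change of some $z_Y\in\CH_e(M)$. Extension of the ground field is injective on rational Chow groups, so the two classes already agree over $k(Y)$. By localization, $\Gamma_e-\sum_Y Y\times z_Y$ is equivalent to a cycle on $Z_{e+1}\times M$, where the closed subset $Z_{e+1}\subset Z_e$ contains none of these components $Y$. This proves the claim.

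Write $H_*$ for $\ell$-adic Borel--Moore homology, and omit Tate twists. A class $\Gamma\in\CH_N(M\times M)$ defines a map
$$H^i(M)\to H_{2N-i}(M),\qquad a\mapsto \mathrm{pr}_{1*}\bigl(\mathrm{pr}_2^*a\cap[\Gamma]\bigr).$$
The diagonal gives $a\cap[M]$. A product $Y\times Y'$ gives zero when $i$ is odd, because $a\cap[Y']$ then has odd degree and pushes forward to zero on a point. The cycle $\Gamma_r$ gives a class coming from $H_{2N-i}(Z_r)$.

Let $U=M\smallsetminus Z_r$. We have shown that $a|_U\cap[U]=0$ for every class $a$ of odd degree. \'Etale locally, $U$ is the quotient of a smooth variety by a finite group. It therefore satisfies Poincar\'e duality with $\QQ_\ell$-coefficients, and so $a|_U=0$.
\end{proof}

\end{document}
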